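\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pp}{\partial}
\newcommand{\cb}{c_b}
\newcommand{\xiRH}{\xi_{\mathrm{RH}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}

\title{An elementary proof that the ground state Euler implosion reflects as a shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Cialdea, Shkoller, and Vicol proved that the smooth, non-isentropic ground state implosion of the three-dimensional Euler equations has a unique self-similar continuation with an outgoing shock. Their argument is computer-assisted. We give a short proof of the same theorem, for the same range $1<\gamma\le 3+2\sqrt2$, which can be checked by hand. In terms of two Mach numbers, the implosion and the flow ahead of the shock are a single orbit of a smooth planar vector field. Two straight barriers show that this orbit becomes strongly compressive, and a Riccati equation then drives the compression rate to infinity. The shock is located, uniquely, by the monotonicity of the Bernoulli function.
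\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an implosion, a gas focuses at one point of spacetime and its density or pressure becomes infinite there. Away from that point the flow has a limit at the time of collapse, and one may ask how it evolves from this singular state. For the smooth ground state implosion of Chen--Shkoller--Vicol~\cite{CSV26}, the answer was found by Chen--Cialdea--Shkoller--Vicol~\cite{CCSV26}: a spherical shock leaves the origin, and behind it the density stays unbounded at the center. The purpose of this paper is to give a simpler proof of their theorem.

We consider an ideal gas in three dimensions with adiabatic exponent $\gamma=1+2\alpha>1$. The unknowns are the radial velocity $u$, the sound speed $\alpha\sigma$, and an entropy variable $b$. They determine the density $\rho=(\alpha\sigma/b)^{1/\alpha}$ and the pressure $p=\alpha^2\rho\sigma^2/\gamma$. Where the flow is smooth, the Euler equations read
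\begin{equation}\label{eq:euler}
\begin{aligned}
\pp_t\sigma+u\pp_r\sigma+\alpha\sigma\bigl(\pp_ru+\tfrac2ru\bigr)&=0,\\
\pp_tu+u\pp_ru+\alpha\sigma\pp_r\sigma-\tfrac{\alpha\sigma^2}{\gamma b}\pp_rb&=0,\\
\pp_tb+u\pp_rb&=0.
\end{aligned}
\end{equation}

\subsection{Self-similar ansatz}
Throughout the paper $1<\gamma\le3+2\sqrt2$, that is, $0<\alpha\le1+\sqrt2$. We set
\begin{equation}\label{eq:exponents}
w:=\frac1{1+3\alpha},\qquad
c:=\frac{5-3\alpha+\sqrt{1+102\alpha+249\alpha^2}}{4(1+3\alpha)},\qquad
\cb:=c-w.
\end{equation}
The numbers $c$ and $\cb$ are the ground state exponents, written $\mathsf c_{\mathsf r}^*(3,\gamma,1)$ and $\mathsf c_{\mathsf b}^*(3,\gamma,1)$ in~\cite{CCSV26}. A self-similar flow has the form
\begin{equation}\label{eq:ansatz}
(u,\sigma,b)(r,t)=\bigl(|t|^{c-1}U(\xi),\ |t|^{c-1}\Sigma(\xi),\ |t|^{\cb}B(\xi)\bigr),\qquad \xi=\frac r{|t|^c}.
\end{equation}
Profiles for $t<0$ carry a bar. For $t>0$ we put
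\[
W:=c-\frac U\xi,\qquad C:=\frac{\alpha\Sigma}\xi,\qquad \EE:=C^2+\alpha W^2 .
\]
Suppose the profiles jump at $\xi=\xiRH$, and let $+$ and $-$ denote limits from $\xi>\xiRH$ and from $\xi<\xiRH$. The Rankine--Hugoniot conditions are
\begin{equation}\label{eq:RH}
\EE_-=\EE_+=(1+\alpha)W_-W_+,\qquad
\frac{B_-}{B_+}=\frac{C_-}{C_+}\Bigl(\frac{W_-}{W_+}\Bigr)^{\alpha},
\end{equation}
and the Lax inequalities are
\begin{equation}\label{eq:Lax}
C_+<W_+,\qquad 0<W_-<C_-.
\end{equation}
The first relation in \eqref{eq:RH} combines Bernoulli's law with Prandtl's relation~\cite{CF48}. Solving it for $W_-$ and $C_-$ gives the jump formulas as they are written in~\cite{CCSV26}.

\subsection{Known results}
\begin{itemize}[leftmargin=2em]
\item \textbf{The Guderley reflection.} The reflection of a converging shock goes back to Guderley~\cite{Gud42} and was studied in detail by Lazarus~\cite{Laz81}; see also~\cite{JT18}. Jang--Liu--Schrecker~\cite{JLS24} constructed it rigorously for $1<\gamma\le3$, with uniqueness for $\gamma\le\frac53$.
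\item \textbf{The ground state implosion.} In~\cite{CSV26}, Chen--Shkoller--Vicol found smooth non-isentropic implosions with explicit exponents. What we need from their work is stated in Theorem~\ref{th:csv}.
\item \textbf{Its continuation.} Theorem~\ref{th:main} below is the main theorem of~\cite{CCSV26}. That paper also deduces from it that the implosion and the explosion together form a global weak solution. We do not repeat that deduction.
\end{itemize}

\subsection{Main result}
The data at $t=0$ are supplied by the following result. It is contained in Theorem~1.7, Corollary~2.16, and the proof of Proposition~A.1 of~\cite{CSV26}; see the summary in~\cite[\S2]{CCSV26}. Apart from textbook ODE theory, it is the only result we quote.

\begin{theorem}[\textbf{The implosion}~\cite{CSV26}]\label{th:csv}
For $t<0$ there is a solution of \eqref{eq:euler} of the form \eqref{eq:ansatz}, whose profiles $(\bar U,\bar\Sigma,\bar B)$ are smooth, with $\bar\Sigma,\bar B>0$, for $\xi>0$. With $Q_0:=w\sqrt{3\gamma/(2\alpha)}$, they satisfy
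\begin{equation}\label{eq:csv}
\frac{\bar U}\xi>-w,\qquad \frac{\bar\Sigma}\xi<Q_0,\qquad
\lim_{\xi\to0^+}\frac{(\bar U,\bar\Sigma)}\xi=(-w,Q_0).
\end{equation}
Moreover, there are constants $\underline v_1\in\mathbb R$ and $\underline q_1,\underline h_1>0$ such that
\begin{equation}\label{eq:infty}
\lim_{\xi\to\infty}\bigl(\xi^{\frac1c-1}\bar U,\ \xi^{\frac1c-1}\bar\Sigma,\ \xi^{-\frac{\cb}c}\bar B\bigr)=(\underline v_1,\underline q_1,\underline h_1).
\end{equation}
\end{theorem}

\begin{theorem}[\textbf{Main Theorem}]\label{th:main}
Let $1<\gamma\le3+2\sqrt2$. There is exactly one choice of $\xiRH>0$ and of profiles $(U,\Sigma,B)$ with the following properties.
\begin{enumerate}
\item The profiles are $C^\infty$ on $(0,\xiRH)$ and on $(\xiRH,\infty)$, and there \eqref{eq:ansatz} solves \eqref{eq:euler} for $t>0$.
\item The one-sided limits at $\xiRH$ satisfy \eqref{eq:RH} and \eqref{eq:Lax}.
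\item For some $\overline v_0\in\mathbb R$ and $\overline q_0,\overline h_0>0$, as $\xi\to0^+$,
\[
U=\overline v_0\xi+O\bigl(\xi^{\frac{9\gamma}{2+3\gamma}}\bigr),\quad
\Sigma=\overline q_0\xi^{\frac3{2+3\gamma}}+O\bigl(\xi^{\frac{1+6\gamma}{2+3\gamma}}\bigr),\quad
B=\overline h_0\xi^{\frac{3\gamma}{2+3\gamma}}+O\bigl(\xi^{\frac{9\gamma-2}{2+3\gamma}}\bigr).
\]
\item $\Sigma>0$ and $B>0$ for $\xi>0$.
\item The limit \eqref{eq:infty} holds with $(U,\Sigma,B)$ in place of $(\bar U,\bar\Sigma,\bar B)$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with previous work}
We keep the classical outline of~\cite{Gud42,Laz81,JLS24,CCSV26}. One builds an outer branch from $\xi=\infty$ and an inner branch from $\xi=0$, and joins them by a shock found with the intermediate value theorem. The difficulty is to show that the outer branch misses the one point at which the sonic line can be crossed continuously. We also take from~\cite{CCSV26} the insight that this calls for a quantitative bound on the Mach number at collapse, to be proved by a barrier in the implosion phase.

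In~\cite{CCSV26} both steps use parabolic barriers. The first is verified through the signs of twenty cubics. The second leads to six Bernstein coefficients containing nested radicals, whose signs are verified on the full range of $\gamma$ by computer. The rest of that proof uses power series at both ends, the eigendirections at the sonic point, the Poincar\'e--Bendixson and Dulac theorems, and several monotonicity properties of the Hugoniot locus.

None of these is needed here. Our barriers are two line segments and one level set of the compression rate, and the conditions they impose on $\gamma$ reduce to linear and quadratic inequalities. We never compute the sonic point or linearize there. The use of Riccati equations to force gradient blowup is due to Lax~\cite{Lax64}; for invariant regions of gradient variables in radial flow see, for instance,~\cite{CEHS24}. In those works the equation holds along acoustic characteristics, whereas ours holds along particle paths.

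\subsection{Strategy of the proof}
We use the Mach number $M=u/(\alpha\sigma)$ and the ratio $z=C/W$, which has the sign of $t$ and equals $1$ on the sonic line. In the $(z,M)$ plane, the time $t=0$ is a line of regular points. This is a version of Lazarus's continuation in the variable $t/r^{1/c}$~\cite{Laz81}. The implosion and the outer branch are then one orbit, which we follow in three steps.
\begin{itemize}[leftmargin=2em]
\item A straight barrier bounds $M$ at $t=0$ (Proposition~\ref{prop:mach}).
\item A second straight barrier shows that $tu/r$ drops to an explicit level $-\theta_*/3$ (Lemma~\ref{lem:line}). The quantity $tu/r$ cannot rise above this level again unless the compression rate $\theta=-t\operatorname{div}\mathbf u$ has reached $\theta_*$.
\item The rate $\theta$ obeys a Riccati equation which traps it above $\theta_*$ (Lemma~\ref{lem:riccati}). It therefore blows up at the sonic line (Proposition~\ref{prop:outer}).
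\end{itemize}
The inner branch is the unstable manifold of a saddle (Proposition~\ref{prop:inner}). On both branches the Bernoulli function $\EE$ increases with $z$, while the jump conditions reverse the order of $z$. This gives exactly one shock (Lemma~\ref{lem:match}).

\section{The Mach number of the implosion}

In this section we reduce the equations to a planar system and prove the following bound. It slightly improves~\cite[Proposition~2.1]{CCSV26}, where the constant is $\frac35$.

\begin{proposition}\label{prop:mach}
Let $m_0:=\sqrt{2/(3\alpha\gamma)}$. Then $M_\infty:=\underline v_1/(\alpha\underline q_1)\le-\frac58m_0$.
\end{proposition}

We will use the constants
\[
\beta:=c-1,\qquad K:=3w-2\beta,\qquad \kappa:=K/\gamma,
\]
and the identities $3\alpha w=1-w$ and $3\gamma w=2+w$. Lemma~\ref{lem:param} in the appendix collects the bounds they satisfy. In particular, $\beta>0$ and $0\le\kappa\le2w$.

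\subsection{A closed system for \texorpdfstring{$(z,M)$}{(z,M)}}
Consider a self-similar flow with $\Sigma,B>0$, for either sign of $t$. Define
\[
V:=\frac{tu}r,\qquad C:=\frac{\alpha t\sigma}r,\qquad W:=c-V,\qquad
D:=t(\pp_t+u\pp_r),\qquad \theta:=D\log\rho .
\]
For $t>0$ this agrees with the earlier notation. On functions of $\xi$ we have $D=-W\xi\pp_\xi$. The entropy equation $Db=0$ reads
\begin{equation}\label{eq:B}
W\xi B'=\cb B,
\end{equation}
so $W$ never vanishes. We work where $W>0$, and set
\[
M:=\frac VC,\qquad z:=\frac CW,\qquad y:=\frac VW=Mz,\qquad A:=2W+\beta .
\]
Thus $W=c/(1+y)$ and $Ay=2V+\beta y$.

Conservation of mass says that $\theta=-(\xi V'+3V)$. Since $Db=0$, we have $D\log\sigma=\alpha\theta$ and $D\log p=\gamma\theta$. The pressure is $|t|^{-K}$ times a function of $\xi$, so that $Wr\pp_r\log p=-\gamma(\kappa+\theta)$. We insert this into the momentum equation $Du=-t\pp_rp/\rho$. Given \eqref{eq:B}, the system \eqref{eq:euler} is therefore equivalent to
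\begin{equation}\label{eq:VC}
DV=W(\theta+3V),\qquad DC=C(1-V+\alpha\theta),\qquad DV=V(1-V)+Wz^2(\kappa+\theta).
\end{equation}
Equating the two expressions for $DV$ gives
\begin{equation}\label{eq:theta}
(1-z^2)(\kappa+\theta)=\kappa-Ay,\qquad\text{that is,}\qquad (1-z^2)\theta=\kappa z^2-Ay .
\end{equation}
For $z^2\ne1$ this determines $\theta$ and closes the system. From \eqref{eq:VC} we also obtain
\begin{equation}\label{eq:Dz}
Dz=z\delta,\qquad \delta:=1+2V+(1+\alpha)\theta,\qquad DM=z(\kappa+\theta)-\alpha M\theta .
\end{equation}
Hence $(1-z^2)D(z,M)=z\,(\dot z,\dot M)$, where
\begin{equation}\label{eq:field}
\begin{aligned}
\dot z&=(1+2V)(1-z^2)+(1+\alpha)z(\kappa z-AM),\\
\dot M&=\kappa(1-z^2)+(z-\alpha M)(\kappa z-AM).
\end{aligned}
\end{equation}
Here $V$ and $A$ are functions of $y=Mz$. The vector field \eqref{eq:field} is smooth on $\{Mz>-1\}$, and $\dot z=1$ on $\{z=0\}$.

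\subsection{A straight barrier}
By \eqref{eq:csv}, the implosion starts at $(z,M)=(-z_0,-m_0)$, where $z_0:=w/(m_0(c-w))$. We write
\[
z=-z_0\tau,\qquad M=-m_0q,\qquad \mu:=\frac{3m_0}{8z_0},\qquad\text{so that}\qquad
\gamma\mu=\frac34\Bigl(1+\frac\beta{1-w}\Bigr).
\]

\begin{lemma}\label{lem:implosion}
We have $z_0<1$. For all small $\varepsilon>0$, the inequality $\mu\dot z-\dot M>0$ holds on the segment $q=\frac58+\frac38\tau-\varepsilon$, $0\le\tau\le1$.
\end{lemma}

\begin{proof}
For $\tau q<1$, define $\omega:=1-V/w$ and $f:=(\kappa-3V+3\alpha M^2W)/\omega$. Since $y=\frac w{c-w}\tau q$ and $3\alpha\gamma M^2=2q^2$, we have
\[
\omega=\frac Wc(1-\tau q)>0,\qquad \gamma f=2+3w-2c\,\frac{1-q^2}{1-\tau q}.
\]
Insert the identity $\kappa z-AM=\omega(M+fz)-3MW(1-z^2)$ into \eqref{eq:field}. With $N:=z-\alpha M-(1+\alpha)\mu z$, we find for $z,M\le0$ that
\begin{equation}\label{eq:barrier1}
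\mu\dot z-\dot M=\omega\bigl[N|M+\mu z|-(f-\mu)(1-z^2+Nz)\bigr].
\end{equation}

\emph{Step 1: the segment with $\varepsilon=0$.} On this segment
\[
|M+\mu z|=m_0\bigl(\tfrac58+\tfrac34\tau\bigr),\qquad
\gamma m_0N=\tfrac5{12}+n\tau,\qquad n:=(\gamma\mu-1)\frac{2+w}{3(c-w)}.
\]
Moreover $1-q^2=k(\tau)(1-\tau q)$ with $k(\tau):=\frac{3(13+3\tau)}{8(8+3\tau)}<1$. Hence $f=f_0(\tau)$, where
\[
\gamma f_0(\tau):=K+\frac{25}{32}c+\frac{45c\tau}{32(8+3\tau)}.
\]
We claim that, for $0\le\tau\le1$,
\begin{equation}\label{eq:claim}
N>0,\qquad f_0-\mu<N|M+\mu z|,\qquad z^2-Nz<1 .
\end{equation}
At $\tau=0$ the second inequality is the first bound in \eqref{eq:param3}. It then holds on $[0,1]$ provided that
\begin{equation}\label{eq:increment}
\frac{45c}{32(8+3\tau)}\le\frac5{16}+n\Bigl(\frac58+\frac34\tau\Bigr).
\end{equation}
If $n\ge0$, this follows from $c\le\frac{13}8$. If $n<0$, then $\beta<\frac13(1-w)$, so $c<\frac43$. In this case \eqref{eq:param1} gives $w<\frac25$, hence $2+w<3(c-w)$. It also gives $\frac\beta{1-w}>\frac15$, hence $\gamma\mu>\frac9{10}$. Thus $n>-\frac1{10}$, and \eqref{eq:increment} follows from $\frac{15}{8(8+3\tau)}\le\frac14-\frac3{40}\tau$. The latter holds at $\tau=0,1$, and in between by convexity.

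In both cases $N>0$. Finally, since $c-w>\frac12$,
\[
z^2-Nz=\tfrac58\alpha m_0|z|+\gamma\mu z^2\le\frac{(5\alpha+3\gamma)w}{8(c-w)}=\frac{11-2w}{24(c-w)}<1 .
\]
This proves \eqref{eq:claim}. Since $Nz\le0$, it also shows that $z_0<1$.

\emph{Step 2: small $\varepsilon>0$.} By continuity, the inequalities \eqref{eq:claim} persist on the shifted segment. In particular $0<1-z^2+Nz\le1$ there. The function $q\mapsto1-q^2-k(\tau)(1-\tau q)$ is decreasing for $q\ge\frac12$, so $f\le f_0$ on the shifted segment. The bracket in \eqref{eq:barrier1} is therefore at least $N|M+\mu z|-\max\{f_0-\mu,0\}>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mach}}
For the implosion, $V=-\bar U/\xi<w$ and $C=-\alpha\bar\Sigma/\xi\in(-w/m_0,0)$. Hence $W>c-w$ and $-z_0<z<0$. As $z_0<1$, the point $(z,M)$ moves forward along \eqref{eq:field} when $\xi$ increases. It runs from $(\tau,q)=(1,1)$ to $(\tau,q)=(0,-M_\infty/m_0)$, inside the strip $0<\tau<1$. It starts in the region $q>\frac58+\frac38\tau-\varepsilon$. Since $\mu z-M=m_0(q-\frac38\tau)$, Lemma~\ref{lem:implosion} shows that it stays there. Letting $\xi\to\infty$ and then $\varepsilon\to0$ gives $-M_\infty\ge\frac58m_0$. \qed

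\section{The explosion phase portrait}

From now on $t>0$, so that $z>0$. In this section we construct the two branches and show that exactly one shock joins them.

\subsection{General properties}
The function $Ay=2V+\beta V/(c-V)$ is increasing in $V<c$, and $2V<Ay\le3V$ for $0<V\le1$. Since $0\le\kappa\le2w$, there is a unique $V_2$ at which $Ay=\kappa$, and
\begin{equation}\label{eq:V2}
\kappa/3\le V_2<w .
\end{equation}
By \eqref{eq:theta}, a smooth solution can meet the sonic line $z=1$ only at $V=V_2$.

Applying $D$ to the first identity in \eqref{eq:theta} gives
\begin{equation}\label{eq:Dtheta}
(1-z^2)D\theta=2z^2(\kappa+\theta)\delta-\bigl(2W+\beta(1+y)\bigr)(\theta+3V).
\end{equation}
By \eqref{eq:theta} again, $z^2(\kappa+\theta)=\theta+2V+\beta y$. So the right side of \eqref{eq:Dtheta} depends only on $\theta$ and $V$. We arrive at the Riccati equation $(1-z^2)D\theta=\Psi(\theta,V)$, where
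\begin{equation}\label{eq:Psi}
\Psi:=2(1+\alpha)\theta^2-3\beta\theta+(10+4\alpha)V\theta+14V^2-(2+9\beta)V+\beta y(2+V+\gamma\theta).
\end{equation}

\begin{lemma}[One-way crossing]\label{lem:crossing}
If a smooth solution with $W>0$ has $z=1$ at some $\xi$, then $z'(\xi)<0$.
\end{lemma}

\begin{proof}
At such a point $V=V_2$, and we must show that $\delta>0$. Suppose $\delta\le0$. Since
\begin{equation}\label{eq:delta}
\delta=1-V/w+(1+\alpha)(\theta+3V),
\end{equation}
the bounds \eqref{eq:V2} give $\theta+3V<0$, and then $\kappa+\theta<0$. The right side of \eqref{eq:Dtheta} is thus positive, while the left side vanishes.
\end{proof}

\begin{lemma}[The Bernoulli function]\label{lem:bernoulli}
Wherever $V<w\min\{1,z^2\}$, we have $\xi\EE'\le-\frac23(1-w)\beta z^2$.
\end{lemma}

\begin{proof}
By the last two equations in \eqref{eq:VC}, the terms containing $\theta$ cancel in $D\EE$, and
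\[
D\EE=2C^2(1-V-\alpha\kappa)-2\alpha WV(1-V).
\]
For $V<w$ we have $\alpha\kappa\le2\alpha w<\frac23(1-V)$ and $W>\beta+3\alpha w$. Hence
\[
-\xi\EE'=\frac{D\EE}W\ge\tfrac23(1-V)(z^2W-3\alpha V)\ge\tfrac23(1-w)\beta z^2 . \qedhere
\]
\end{proof}

\subsection{The outer branch}
The \emph{outer orbit} is the forward orbit of \eqref{eq:field} from the regular point $(0,M_\infty)$.

\begin{proposition}\label{prop:outer}
The outer orbit is a graph over $0\le z<1$. For $0<z<1$ it satisfies $\theta>0$, $\delta\ge1$, and $V<wz^2$. As $z\to1$, the function $V$ converges to a limit $V_s<V_2$.
\end{proposition}

The proof uses two barriers, both tied to the threshold
\[
\theta_*:=\frac c{1+4\alpha}=\frac{3cw}{4-w}.
\]

\begin{lemma}\label{lem:line}
Let $a:=\frac58m_0$, $\lambda:=a^2/w$, and $z_*:=a/(2\lambda)$. Then $z_*<1$, and $\lambda\dot z-\dot M>0$ on the segment $M=\lambda z-a$, $0\le z\le z_*$. At $z=z_*$ the segment has $V=-\theta_*/3$.
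\end{lemma}

\begin{proof}
We have $\alpha\gamma a^2=\frac{25}{96}$, so $\gamma\lambda=\frac{25}{32(1-w)}$ and $z_*^2=\frac8{75}(1-w)(2+w)<1$. With $x:=1-z/z_*\in[0,1]$, the segment is described by
\[
M=-\tfrac a2(1+x),\qquad M+\lambda z=-ax,\qquad y=-\tfrac w4(1-x^2),\qquad \lambda z^2=\tfrac w4(1-x)^2 .
\]
At $x=0$ this gives $V=cy/(1+y)=-\theta_*/3$. Expanding \eqref{eq:field} and using $Ay=2V+\beta y$, we get
\[
\lambda\dot z-\dot M=\lambda(1-\beta y)-\kappa-\alpha AM(M+\lambda z)+(A+\alpha\kappa)y-\lambda z^2\bigl(1+2V-(1+\alpha)\kappa\bigr).
\]
On the segment, $192\gamma$ times this expression equals
\begin{equation}\label{eq:barrier2}
\frac{150(1-\beta y)}{1-w}-192K-25Ax(1+x)-16(2+w)(1-x)\bigl[3c-\kappa+x(c+3w-4V)\bigr].
\end{equation}
We check in \S\ref{app:line} that \eqref{eq:barrier2} is positive.
\end{proof}

\begin{lemma}\label{lem:riccati}
We have $\Psi(\theta_*,V)>0$ for $-2<V<c$, and $\Psi(\theta,V)>0$ for $\theta\ge\theta_*$ and $0\le V<c$.
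\end{lemma}

\begin{proof}
Since $y\ge V/c$, we may replace $\beta y(2+V+\gamma\theta)$ in \eqref{eq:Psi} by the lower bound $\beta V(2+\gamma\theta)/c$. This gives
\[
\Psi(\theta_*,V)\ge14V^2+(3\dd+\ee)\theta_*V+\dd\,\theta_*^2,
\]
where
\begin{equation}\label{eq:de}
\dd:=2(1+\alpha)-\frac{3\beta}{\theta_*}=\frac{3(1+4\alpha)}c-1-10\alpha,\qquad
\ee:=5-\frac\gamma c-\frac{2(1+4\alpha)}{c^2}.
\end{equation}
We check in \S\ref{app:riccati} that $(3\dd+\ee)^2<56\dd$, which proves the first claim. Since $\dd>0$, formula \eqref{eq:Psi} shows that $\pp_\theta\Psi>0$ for $\theta\ge\theta_*$ and $V\ge0$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
\emph{Step 1: the orbit continues while $\theta>0$.} Let $0<z<1$. By \eqref{eq:theta},
\begin{equation}\label{eq:inflow}
V<0\quad\Longrightarrow\quad\theta\ge-2V>0 .
\end{equation}
Therefore, wherever $\theta>0$,
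\[
\delta\ge1+\alpha\theta+2\max\{V,0\},\qquad |\theta+3V|\le\theta+3\max\{V,0\}.
\]
So $z$ can be used as the parameter, and
\begin{equation}\label{eq:lip}
\Bigl|\frac{d\log W}{d\log z}\Bigr|=\frac{|\theta+3V|}\delta\le\frac32+\frac1\alpha .
\end{equation}
In particular, $W$ stays bounded above and away from zero, and the orbit continues until $\theta=0$ or $z=1$.

\emph{Step 2: $\theta$ stays positive.} By Proposition~\ref{prop:mach}, $M_\infty\le-a$. Lemma~\ref{lem:line} then keeps the orbit in the region $M\le\lambda z-a<0$ for $z\le z_*$. There $\theta>0$ by \eqref{eq:inflow}, and at $z=z_*$ we have $-3V\ge\theta_*$. We claim that
\begin{equation}\label{eq:trap}
\max\{\theta,-3V\}\ge\theta_*\qquad\text{for } z\ge z_* .
\end{equation}
Indeed, suppose equality holds at some point. If $\theta=\theta_*$, then $D\theta>0$ by Lemma~\ref{lem:riccati}. Otherwise $\theta<\theta_*=-3V$, and $D(-3V)=-3W(\theta+3V)>0$. In both cases the maximum increases with $z$, and the claim follows.

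By \eqref{eq:inflow} and \eqref{eq:trap}, $\theta\ge\frac23\theta_*$ for $z\ge z_*$. So the orbit reaches $z=1$. By \eqref{eq:theta} we have $Ay<\kappa z^2\le2wz^2$, which gives $V<wz^2$ and $V<V_2$.

\emph{Step 3: the orbit misses the sonic point.} By \eqref{eq:lip}, $V$ is a Lipschitz function of $z$ near $z=1$, so it has a limit $V_s\le V_2$. Suppose $V_s=V_2$. Then $\kappa+\theta=(\kappa-Ay)/(1-z^2)$ is bounded near $z=1$, and hence so is $\delta$. Since $V_2\ge0$, \eqref{eq:trap} gives $\theta\ge\theta_*$ near $z=1$. By Lemma~\ref{lem:riccati} and compactness, $\Psi$ is bounded below there by a positive constant. But then
\[
\frac{d\theta}{dz}=\frac\Psi{z(1-z^2)\delta}
\]
is not integrable at $z=1$. This contradicts the boundedness of $\theta$.
\end{proof}

We recover $\xi$ from $\xi z'=-z\delta/W$. Along the orbit, $\delta/W$ is a smooth function of $z\in[0,1)$, equal to $1/c$ at $z=0$. So there is exactly one parametrization with $\xi^{1/c}z\to\alpha\underline q_1/c$ as $\xi\to\infty$. Since $W/\delta$ is bounded, it is defined on an interval $(\xi_s,\infty)$ with $\xi_s>0$. We call this solution the \emph{outer branch}. As $C=zW$ and $V=MC$, it satisfies
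\begin{equation}\label{eq:outer:infty}
\lim_{\xi\to\infty}\xi^{1/c}(V,C)=(\underline v_1,\alpha\underline q_1).
\end{equation}

\subsection{The inner branch}
For $z>1$ we use the variable $s:=z^{-2}$. By \eqref{eq:VC}--\eqref{eq:Dz},
\begin{equation}\label{eq:inner}
\xi V'=-(\theta+3V),\qquad \xi s'=\frac{2s\delta}W,\qquad \theta=-\kappa+\frac{s(Ay-\kappa)}{1-s}.
\end{equation}
This system is autonomous in $\log\xi$ and smooth on $\{V<c,\ s<1\}$. It has an equilibrium at $(V,s)=(V_\infty,0)$, where $V_\infty:=\kappa/3<w$. From the definition of $\kappa$,
\begin{equation}\label{eq:nu}
w-V_\infty=\frac{2\cb}{3\gamma},\qquad c-V_\infty=\frac{(2+3\gamma)\cb}{3\gamma},\qquad
\nu:=\frac{1-V_\infty/w}{c-V_\infty}=\frac{3\gamma-1}{2+3\gamma}.
\end{equation}
The linearization is triangular, with eigenvalues $-3$ and $2\nu$, and the stable manifold lies in $\{s=0\}$. By the unstable manifold theorem, exactly one orbit with $s>0$ tends to $(V_\infty,0)$ as $\xi\to0$. On it $V=V_\infty+O(s)$ and $\xi s'=2\nu s+O(s^2)$. Hence, for some $s_0>0$,
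\begin{equation}\label{eq:inner:zero}
V=V_\infty+O(\xi^{2\nu}),\qquad s=s_0\xi^{2\nu}\bigl(1+O(\xi^{2\nu})\bigr).
\end{equation}
We call this solution the \emph{inner branch}. It is unique up to a rescaling of $\xi$.

\begin{proposition}\label{prop:inner}
The inner branch is defined on a bounded maximal interval $(0,\xi_2)$. There $V<w$, and $z$ decreases strictly from $\infty$ to $1$. Moreover, $\liminf_{\xi\to\xi_2}V\ge V_2$.
\end{proposition}

\begin{proof}
For small $\xi$ we have $V<w$ and $\delta>0$. At $V=w$ we have $\theta>-\kappa$, so $\xi V'<\kappa-3w<0$. Hence $V<w$ throughout. Next, consider
\[
\Lambda(V,s):=(1-s)\delta=(1-s)(1+2V)+(1+\alpha)(sAy-\kappa),
\]
which satisfies $\pp_V\Lambda>0$. At a first zero of $\delta$ we would have $s'=0$, and $V'>0$ by \eqref{eq:delta}. Then $\Lambda$ would be increasing there, which is impossible. So $\Lambda>0$ throughout. It follows that $s$ increases strictly and that $V>-\frac12$.

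By Lemma~\ref{lem:bernoulli}, $\xi\EE'$ is at most a negative constant. Since $\EE>0$, the maximal interval is bounded. As $V$ stays in $(-\frac12,w)$, this forces $s\to1$. Then $\Lambda>0$ gives $\liminf Ay\ge\kappa$, which is the last claim.
\end{proof}

\subsection{The Rankine--Hugoniot conditions}
Since $\EE=W^2(\alpha+z^2)$, for $W_\pm>0$ the first condition in \eqref{eq:RH} is equivalent to
\begin{equation}\label{eq:RH:z}
(\alpha+z_+^2)(\alpha+z_-^2)=(1+\alpha)^2,\qquad \EE_+=\EE_- .
\end{equation}
The Lax inequalities \eqref{eq:Lax} become $z_+<1<z_-$.

\begin{lemma}\label{lem:match}
There is exactly one pair, consisting of a state $(+)$ on the outer branch and a state $(-)$ on the inner branch, which satisfies \eqref{eq:RH:z}.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bernoulli} applies on both branches, and on both $z$ decreases in $\xi$. So $\EE$ is a strictly increasing function of $z$ on each; we call these functions $\EE_{\rm out}$ and $\EE_{\rm in}$. As $z_+$ increases from $0$ to $1$, the first equation in \eqref{eq:RH:z} makes $z_-$ decrease from $\sqrt{\gamma/\alpha}$ to $1$. Hence
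\[
\Phi(z_+):=\EE_{\rm out}(z_+)-\EE_{\rm in}(z_-)
\]
is continuous and strictly increasing on $(0,1)$. On the inner branch $W>c-w>\alpha c/(1+\alpha)$. Therefore
\[
\Phi(0^+)<\alpha c^2-\Bigl(\frac{\alpha c}{1+\alpha}\Bigr)^2\frac{(1+\alpha)^2}\alpha=0 .
\]
By Propositions~\ref{prop:outer} and~\ref{prop:inner},
\[
\Phi(1^-)\ge(1+\alpha)\bigl[(c-V_s)^2-(c-V_2)^2\bigr]>0 .
\]
So $\Phi$ has exactly one zero.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.} Let $\xiRH>\xi_s$ be the point at which the outer branch takes the state $(+)$ of Lemma~\ref{lem:match}. Rescale the inner branch so that it takes the state $(-)$ at $\xiRH$. Use the outer branch for $\xi>\xiRH$ and the inner branch for $\xi<\xiRH$, and put $U=\xi V$ and $\Sigma=\xi C/\alpha$.

Define $B$ by \eqref{eq:B}. For large $\xi$ we have $\xi B'/B=\cb/c+O(\xi^{-1/c})$, so exactly one solution on $(\xiRH,\infty)$ satisfies $\xi^{-\cb/c}B\to\underline h_1$. The second condition in \eqref{eq:RH} then fixes $B_->0$, and with it $B$ on $(0,\xiRH)$. Properties (i), (ii), and (iv) hold by construction, and (v) follows from \eqref{eq:outer:infty}.

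Near $\xi=0$, \eqref{eq:nu} and \eqref{eq:inner:zero} give
\[
U=V_\infty\xi+O(\xi^{1+2\nu}),\qquad
\Sigma=\frac{\xi W}{\alpha\sqrt s}=\overline q_0\xi^{1-\nu}+O(\xi^{1+\nu}),\qquad
\frac{\xi B'}B=\frac{3\gamma}{2+3\gamma}+O(\xi^{2\nu}),
\]
with $\overline q_0>0$. Integrating the last relation and inserting the value of $\nu$ yields (iii).

\emph{Uniqueness.} Let $\xiRH$ and $(U,\Sigma,B)$ satisfy (i)--(v). By \eqref{eq:B} and \eqref{eq:Lax}, $W>0$ on both sides of the shock.

By (v), as $\xi\to\infty$ we have $(z,M)\to(0,M_\infty)$ and $\xi^{1/c}z\to\alpha\underline q_1/c$. Since $(0,M_\infty)$ is a regular point of \eqref{eq:field}, the solution coincides with the outer branch for $\xi>\max\{\xiRH,\xi_s\}$. It cannot be smooth across $\xi_s$, because $V_s\ne V_2$. Also $\xiRH\ne\xi_s$, because $z_+<1$. Hence $\xiRH>\xi_s$.

By (iii), as $\xi\to0$ we have $V\to\overline v_0$ and $C\to\infty$. So $s\to0$ and $sAy=AVW/C^2\to0$, and \eqref{eq:inner} gives $\xi V'\to\kappa-3\overline v_0$. This limit must vanish, since $V$ converges. Thus $\overline v_0=V_\infty$, and the solution is a rescaled inner branch for as long as $z>1$. If $z=1$ at some $\xi<\xiRH$, then Lemma~\ref{lem:crossing} would keep $z<1$ from there up to $\xiRH$, contrary to $z_->1$.

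The states at the shock are therefore those of Lemma~\ref{lem:match}. As $z$ is strictly monotone on each branch, they determine $\xiRH$ and the scaling of the inner branch. Finally, $B$ is determined by \eqref{eq:B}, (v), and \eqref{eq:RH}.
\end{proof}

\appendix

\section{The inequalities in \texorpdfstring{$\gamma$}{gamma}}

This appendix contains all the sign checks postponed above. We call a quadratic polynomial \emph{definite} if its leading coefficient is positive and its discriminant is negative.

\subsection{Bounds for the similarity exponent}

\begin{lemma}\label{lem:param}
For $0<\alpha\le1+\sqrt2$ we have
\begin{gather}
\tfrac3{25}<w<1,\qquad \max\bigl\{\tfrac3{17},\tfrac w2\bigr\}\le\beta\le\tfrac32w,\label{eq:param1}\\
\beta\le\min\bigl\{\tfrac58,\ \tfrac{1+6w}8,\ \tfrac{3+36w}{40}\bigr\},\label{eq:param2}\\
K+\tfrac{25}{96}(2+3\beta)<\tfrac34\bigl(1+\tfrac\beta{1-w}\bigr),\qquad K\le\tfrac{5w}{9(1-w)}.\label{eq:param3}
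\end{gather}
In particular, $0\le\kappa\le K\le2w$.
\end{lemma}

\begin{proof}
The range of $\alpha$ corresponds to $(4+3\sqrt2)^{-1}\le w<1$. By \eqref{eq:exponents}, $\beta$ is the larger root of
\[
\QQ(\ell):=12\ell^2+(30-36w)\ell-(1-w)(31w+2).
\]
Since $\QQ(0)<0$, we have $\beta>0$, and for $\ell>0$ the sign of $\ell-\beta$ is that of $\QQ(\ell)$. Now $\QQ(\frac32w)=4w^2+16w-2\ge0$ on our range, and $\QQ(\frac w2)=-2(1-w)(1+8w)<0$. The number $\QQ(\frac3{17})$ is convex in $w$ and negative at $w=\frac3{25}$ and $w=1$. This proves \eqref{eq:param1}. At the three values in \eqref{eq:param2}, $\QQ$ equals
\[
\tfrac1{16}(496w^2-824w+343),\qquad \tfrac1{16}(172w^2-140w+31),\qquad \tfrac1{400}(3328w^2-1232w+127),
\]
and these are definite.

From $\QQ(\beta)=0$ and $\beta\le\frac{1+6w}8$ we get
\[
\frac\beta{1-w}=\frac{31w+2}{12\beta+30-36w}\ge\frac{2(31w+2)}{9(7-6w)}.
\]
Both inequalities in \eqref{eq:param3} are lower bounds on $\beta$, because $K=3w-2\beta$. After inserting the last display, they reduce to the positivity of $461w^2-449w+119$, which is definite, and of
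\[
8-46w+81w^2-38w^3=(5w-2)^2\bigl(2-\tfrac32w\bigr)+w^2\bigl(1-\tfrac12w\bigr). \qedhere
\]
\end{proof}

\subsection{The sign in Lemma~\ref{lem:line}}\label{app:line}
Put $\varrho:=w/(1-w)$. Write $V=-(1-x^2)v$, where $v=\frac{cw}{4(1+y)}\le\frac{cw}3$. Then \eqref{eq:barrier2} equals $(1-x)\DD_0+x\DD_1-x(1-x)\DD_2$, with
\begin{align*}
\DD_0&=150(1+\varrho)+\tfrac{75}2\beta\varrho-24(2+w)(2+3w)-72(2-w)K,\\
\DD_1&=150(1+\varrho)-100-225w-117K,\\
\DD_2&=16(2+w)(c+3w)-25(2+3\beta)-\tfrac{75}2\beta\varrho+v(1+x)\bigl[64(2+w)(1-x)+50(1+x)\bigr].
\end{align*}
The last term of $\DD_2$ is at most $\frac{cw}3(1+x)(242-142x)\le87cw$. Since $\varrho\ge4w-1$,
\[
\DD_2\le\bar\DD-\beta\bigl(43-103w+\tfrac{75}2\varrho\bigr)\le\bar\DD,\qquad \bar\DD:=48w^2+199w-18>0 .
\]
As $x(1-x)\le\frac13(1-x)+\frac15x$, it suffices to show that $3\DD_0>\bar\DD$ and $5\DD_1>\bar\DD$. Using $K\le\frac59\varrho$ and $\beta\ge\frac w2$, and then $4w^3\ge4w^2-w$, we find
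\begin{align*}
(1-w)(3\DD_0-\bar\DD)&\ge180-745w+687w^2+264w^3\ge180-811w+951w^2,\\
(1-w)(5\DD_1-\bar\DD)&\ge268-1167w+1276w^2+48w^3\ge268-1167w+1276w^2 .
\end{align*}
Both quadratics on the right are definite.

\subsection{The sign in Lemma~\ref{lem:riccati}}\label{app:riccati}
We show that the numbers \eqref{eq:de} satisfy $|3\dd+\ee|<\sqrt{56\dd}$. By Lemma~\ref{lem:param},
\[
\frac8{13}\le\frac1c\le\frac{17}{20},\qquad \frac1c\ge\frac{40(1+3\alpha)}{79+129\alpha}.
\]
Hence $\dd\le\frac{31+4\alpha}{20}<\frac52$, and
\[
\dd\ge\frac{150\alpha^2-79\alpha+41}{79+129\alpha}>\max\Bigl\{\frac14,\ \alpha-\frac35\Bigr\},
\]
because $120\alpha^2-89\alpha+17$ and $105\alpha^2-403\alpha+442$ are definite.

\emph{Upper bound.} From $\frac1c\ge\frac8{13}$ we get $\ee<4$ and $\frac52+\frac32\dd-\ee\ge\frac{24+57\alpha}{169}>0$. So $3\dd+\ee$ is less than both $\frac92\dd+\frac52$ and $3\dd+4$. The first is less than $\sqrt{56\dd}$ at $\dd=\frac14$ and $\dd=1$, and the second at $\dd=1$ and $\dd=\frac52$. By concavity of the square root, $3\dd+\ee<\sqrt{56\dd}$.

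\emph{Lower bound.} From $\frac1c\le\frac{17}{20}$ we get $-\ee<\frac{15}2\alpha-\frac{27}{10}$. With $\dd>\alpha-\frac35$, this gives $-(3\dd+\ee)<\frac9{10}(5\alpha-1)$. For $\alpha\le1$ the right side is at most $\frac{18}5<\sqrt{14}<\sqrt{56\dd}$. It is also less than $\sqrt{56(\alpha-3/5)}$ at $\alpha=1$ and at $\alpha=\frac{17}7>1+\sqrt2$, and hence in between. This completes the verification.

\end{document}
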